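\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\R}{{\cal R}}
\newcommand{\Lt}{{\cal L}}
\newcommand{\x}{{\bf x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Classification of Galkin Quandles\\ up to Isomorphism and up to Knot Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each abelian group $A$ with a chosen element $c$ gives a connected quandle $G(A,c)$, called a Galkin quandle. For finite $A$ it is known that $G(A,c)$ determines the pointed group $(A,c)$. We prove this for all abelian groups. In the finite case we show that the numbers of colorings of virtual knots already determine $(A,c)$; in fact they determine every finite faithful connected quandle among all finite quandles. The numbers of colorings of classical knots determine exactly the pointed group $(A,2c)$. We also decide when two finite Galkin quandles color the same knots non-trivially. These results prove two conjectures of Clark, Elhamdadi, Hou, Saito and Yeatman, and disprove part of a third.
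\end{abstract}

\section{Introduction}

Quandles entered knot theory through the work of Joyce \cite{Joyce} and Matveev \cite{Mat}. Each finite quandle $X$ gives a knot invariant, the number $\Col_X(K)$ of colorings of a knot $K$ by $X$. A family of quandles can therefore be classified in two ways: up to isomorphism, or up to equality of the invariants that its members define.

Starting from a construction of Galkin \cite{Galkin}, Clark, Elhamdadi, Hou, Saito and Yeatman \cite{CEHSY} attached a quandle $G(A,c)$ to every pointed abelian group $(A,c)$. Their main theorem says that, for {\it finite} $A$ and $A'$, the quandles $G(A,c)$ and $G(A',c')$ are isomorphic if and only if $(A,c)\cong(A',c')$. Clark and Hou \cite{CH} then enumerated the isomorphism classes. The second classification was approached in \cite{CEHSY} by computer, and three conjectures were made: that virtual knots separate non-isomorphic finite Galkin quandles, that certain listed Galkin quandles have equal numbers of colorings for all classical knots, and that certain others color the same knots non-trivially. The second conjecture is discussed again in \cite[Section 5]{CESY}.

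Here we remove the finiteness hypothesis from the isomorphism theorem, and carry out the classification by colorings. Sections~\ref{prelimsec} and \ref{defsec} contain background and notation. In Section~\ref{isomsec} we analyze homomorphisms of Galkin quandles, and prove the isomorphism theorem for arbitrary abelian groups (Theorem~\ref{isomthm}). In Section~\ref{virtsec} we show that a finite faithful connected quandle is determined by its numbers of colorings of virtual knots (Theorem~\ref{virtthm}). Thus the conclusion $(A,c)\cong(A',c')$ of \cite{CEHSY} follows from equality of these numbers alone, which is the first conjecture. In Section~\ref{knotsec} we prove that finite Galkin quandles $G(A,c)$ and $G(A',c')$ give the same invariant of classical knots if and only if $(A,2c)\cong(A',2c')$ (Theorem~\ref{countthm}), and we determine when every knot colored non-trivially by one is colored non-trivially by the other (Theorem~\ref{nontrivthm}). The second conjecture follows. The third is true except for one quandle, for which we give an explicit counterexample.

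\section{Preliminaries}\label{prelimsec}

A {\it quandle} is a non-empty set $X$ with an operation $*$ such that $a*a=a$ and each right translation $\R_a:x\mapsto x*a$ is an automorphism of $(X,*)$. We write $\Lt_a(x)=a*x$. The quandle is {\it connected} if the group generated by the $\R_a$ is transitive, and {\it faithful} if $a\mapsto\R_a$ is injective. For an abelian group $A$, let $T(A)$ be the quandle on $A$ with $a*b=2b-a$. The dihedral quandle is $R_n=T(\Z_n)$. We put $A[n]=\{a\in A: na=0\}$.

All knots and links are oriented, and they are classical unless called virtual \cite{Kau}. A {\it coloring} of a diagram by $X$ labels the arcs by elements of $X$ so that, on passing under an arc labeled $y$ at a crossing of sign $\pm1$, a label $x$ changes to $\R_y^{\pm1}(x)$. Constant colorings are {\it trivial}. A coloring by $R_n$ is an {\it $n$-coloring}, and a knot with a non-trivial one is {\it $n$-colorable}.

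The braid group $B_n$ acts on $X^n$ on the right: $\sigma_i$ replaces the entries $(x_i,x_{i+1})$ by $(x_{i+1},x_i*x_{i+1})$. We identify the colorings of the closure of a braid with its fixed points in $X^n$. Recall that every link is the closure of a braid.

The following lemma is well known.

\begin{lemma}\label{corelem}
Let $K$ be a knot and $A$ a finite abelian group. Then $T(A)$ colors $K$ non-trivially if and only if $K$ is $p$-colorable for an odd prime $p$ dividing $|A|$. The number $\Col_{T(A)}(K)$ depends only on $K$, on $|A|$, and on the odd part of $A$.
\end{lemma}
{\it Proof.\/}
If $p$ divides $|A|$, then $R_p$ embeds in $T(A)$. Conversely, take a non-trivial coloring by $T(A)$, and subtract a constant so that some arc has color $0$. The colors generate a non-zero subgroup. Mapping this subgroup onto some $\Z_p$ gives a non-trivial $p$-coloring, and $p\neq2$ because $x*y=x$ in $R_2$. For the last claim, write $T(A)$ as the product of the quandles of the $2$-part and the odd part of $A$. The first factor gives only trivial colorings.
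$\Box$

\bigskip

A {\it morphism} $(A,d)\to(A',d')$ of pointed abelian groups is a group homomorphism that sends $d$ to $d'$. The next lemma is a form of the classical transitivity theorems for finite abelian groups (see \cite{Kap}).

\begin{lemma}\label{pointlem}
Let $(A,d)$ and $(A',d')$ be finite pointed abelian groups.
\begin{itemize}
\item[{\rm (a)}] A morphism $(A,d)\to(A',d')$ exists if and only if $p^sd\in p^rA$ implies $p^sd'\in p^rA'$, for all primes $p$ and all $r\ge1$, $s\ge0$.
\item[{\rm (b)}] If $A\cong A'$ and there are morphisms in both directions, then $(A,d)\cong(A',d')$.
\end{itemize}
\end{lemma}
{\it Proof.\/}
(a) Necessity is clear. For sufficiency we treat the cyclic factors of $A'$ separately, so let $A'=\Z_{p^r}$. Let $p^s$ be the order of $d$ in $A/p^rA$. Then $p^sd'=0$. Projecting to a suitable cyclic factor of $A/p^rA$, and embedding that factor in $\Z_{p^r}$, we obtain a homomorphism that sends $d$ to an element of order $p^s$. A multiple of it sends $d$ to $d'$.

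(b) Let $f:A\to A'$ and $g:A'\to A$ be the morphisms. Choose $m\ge1$ such that $e=(gf)^m$ and $e'=(fg)^m$ are idempotent. Then $f$ maps $eA$ injectively into $e'A'$, and $g$ maps $e'A'$ injectively into $eA$. Hence $f$ restricts to an isomorphism $(eA,d)\to(e'A',d')$. The complements $\ker e$ and $\ker e'$ are isomorphic by cancellation.
$\Box$

\section{Definition and identities for Galkin quandles}\label{defsec}

We denote the non-zero elements of $\Z_3$ by $\pm1$, and put $t(1)=0$, $t(-1)=1$. For $\delta=\pm1$ we have, in $\Z$,
\begin{equation}\label{teq}
t(\delta)+t(-\delta)=1,\qquad t(-\delta)-t(\delta)=\delta .
\end{equation}

\begin{definition}[\cite{CEHSY}]
{\rm
Let $A$ be any abelian group and $c\in A$. The {\it Galkin quandle} $G(A,c)$ is the set $\Z_3\times A$ with the operation
\begin{align*}
(x,a)*(x,b)&=(x,\ 2b-a),\\
(x,a)*(y,b)&=(z,\ -a-b+t(x-y)c)\qquad\text{if }\{x,y,z\}=\Z_3 .
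\end{align*}
}
\end{definition}

This is the normal form of \cite[Section 3]{CEHSY}, to which every Galkin quandle can be brought. The quandle $G(A,c)$ is connected and faithful \cite[Sections 4 and 5]{CEHSY}. The first coordinate is a homomorphism onto $R_3$, whose {\it fibers} $\{x\}\times A$ are copies of $T(A)$.

\begin{lemma}\label{idlem}
Let $P=(x,a)$, $Q=(y,b)$ and $Q'=(y,b')$, where $x-y=\delta=\pm1$. Then
\begin{align}
& Q*(P*Q)=P,\qquad (P*Q)*P=Q, \label{braideq}\\
& (P*Q)*Q'=(x,\ a+b-b'+\delta c). \label{twiceeq}
\end{align}
In particular, the orbit of $(P,Q)$ under $\sigma_1$ has exactly three elements.
\end{lemma}
{\it Proof.\/}
Write $P*Q=(z,e)$. We have $x-y=y-z=z-x=\delta$ and $a+b+e=t(\delta)c$. These conditions are unchanged when $P$, $Q$, $P*Q$ are permuted cyclically, which gives \eqref{braideq} and the last claim. Also $(z,e)*(y,b')=(x,\,a+b-t(\delta)c-b'+t(-\delta)c)$, so \eqref{twiceeq} follows from \eqref{teq}.
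$\Box$

\begin{definition}
{\rm
A map $G(A,c)\to G(A',c')$ is {\it standard} if it has the form
$$(x,a)\mapsto(\varepsilon x+\kappa,\ \varepsilon h(a)+v_x),$$
where $\varepsilon=\pm1$, $\kappa\in\Z_3$, $h:(A,c)\to(A',c')$ is a morphism, and $v_0,v_1,v_2\in A'$ have sum $t(\varepsilon)c'$.
}
\end{definition}

Standard maps are quandle homomorphisms. Within a fiber this holds because they are affine, and for different fibers it follows from $\varepsilon t(\delta)+t(\varepsilon)=t(\varepsilon\delta)$.

\section{Homomorphisms and isomorphism classes}\label{isomsec}

The abelian groups in this section are arbitrary.

\begin{theorem}\label{isomthm}
For any abelian groups $A$ and $A'$, the quandles $G(A,c)$ and $G(A',c')$ are isomorphic if and only if $(A,c)\cong(A',c')$. Unless $3A=0$ and $c=0$, every isomorphism between them is standard.
\end{theorem}

We deduce this from a statement on all homomorphisms. We begin with the solution of Pexider's functional equation.

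\begin{lemma}\label{pexlem}
Let $f_0,f_1,f_2:A\to B$ be maps between abelian groups, such that $f_0(a_0)+f_1(a_1)+f_2(a_2)$ is constant on the triples with $a_0+a_1+a_2=0$. Then the three maps $f_x-f_x(0)$ are one and the same homomorphism.
\end{lemma}
{\it Proof.\/}
We may assume $f_x(0)=0$ for all $x$, so that the constant is $0$. Then $f_x(a)=-f_y(-a)$ whenever $x\ne y$. Hence the three maps coincide and are odd, and the hypothesis says that this map is additive.
$\Box$

\begin{proposition}\label{homprop}
A homomorphism $\phi:G(A,c)\to G(A',c')$ either is standard, or satisfies $\phi(x,a+b)=\phi(x,a)$ for all $(x,a)$ and all $b\in 3A+\Z c$.
\end{proposition}
{\it Proof.\/}
Write $\phi(x,a)=(\alpha_x(a),\beta_x(a))$. If $a_0+a_1+a_2=0$, then $(1,a_1)*(0,a_0)=(2,a_2)$, and so $\sum_x\alpha_x(a_x)=0$. By Lemma~\ref{pexlem} there is a homomorphism $\chi:A\to\Z_3$ with $\alpha_x=\chi+\alpha_x(0)$. Since $\sum_x\alpha_x(0)=0$, we obtain
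$$\alpha_x(a)=\chi(a)+\varepsilon x+\kappa,\qquad \varepsilon\in\{0,1,-1\},\quad \kappa\in\Z_3 .$$

{\bf Case 1.} Suppose $\chi=0$ and $\varepsilon\neq0$. Applying $\phi$ to the products $(1,a_1)*(0,a_0)$ and $(0,a_0)*(1,a_1)$, we find
$$
\sum_x\beta_x(a_x)=\begin{cases} t(\varepsilon)c'&\text{if }\sum_xa_x=0,\\ t(-\varepsilon)c'&\text{if }\sum_xa_x=c.\end{cases}
$$
By the first line and Lemma~\ref{pexlem}, $\beta_x=g+v_x$ with $g$ a homomorphism and $\sum_xv_x=t(\varepsilon)c'$. By the second line and \eqref{teq}, $g(c)=\varepsilon c'$. Thus $\phi$ is standard, with $h=\varepsilon g$.

\medskip

{\bf Case 2.} Suppose $\chi=0$ and $\varepsilon=0$. The image of $\phi$ lies in one fiber. Hence, for $\{x,y,z\}=\Z_3$,
\begin{equation}\label{onefiber}
\beta_x(a_x)-2\beta_y(a_y)+\beta_z(a_z)=0
\end{equation}
whenever $a_0+a_1+a_2=t(x-y)c$. The left side is symmetric in $x$ and $z$, so \eqref{onefiber} holds both when the sum is $0$ and when it is $c$. Lemma~\ref{pexlem}, applied for each $y$, shows that $\beta_x=g+\beta_x(0)$ for a single homomorphism $g$, and that $-2g=g$. Comparing the two values of the sum gives $g(c)=0$. So $g$ vanishes on $3A+\Z c$.

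\medskip

{\bf Case 3.} Suppose $\chi\neq0$. Take $b\notin\ker\chi$, and put $P=(x,a+b)$, $Q=(x,a)$. Then
$$(P*Q)*P=(x,a+3b),\qquad (P*Q)*Q=P,$$
while $\phi(P)$ and $\phi(Q)$ lie in different fibers. The first equation and \eqref{braideq} give $\phi(x,a+3b)=\phi(x,a)$. The elements outside $\ker\chi$ generate $A$, so this holds for all $b\in A$.

The second equation and \eqref{twiceeq} give $c'=0$. Consequently every right translation of $G(A',c')$ has square equal to the identity. Since $(x,a+c)=((x,a)*S)*S$ for $S=(x-1,0)$, we conclude that $\phi(x,a+c)=\phi(x,a)$.
$\Box$

\bigskip

\noindent
{\it Proof of Theorem~\ref{isomthm}.\/}
A standard map is bijective exactly when $h$ is an isomorphism. It therefore remains to consider an isomorphism $\phi$ that is not standard. As $\phi$ is injective, Proposition~\ref{homprop} gives $3A=0$ and $c=0$. Then the operation of $G(A,c)$ is $P*Q=-P-Q$, which is commutative, so $G(A',c')$ is commutative too. Comparing the two products of $(0,a)$ and $(0,0)$ gives $3A'=0$, and comparing those of $(0,0)$ and $(1,0)$ gives $c'=0$. Now $A$ and $A'$ are vector spaces over $\Z_3$ of the same cardinality, and hence are isomorphic.
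$\Box$

\begin{corollary}
If $A$ is finite, and $3A\ne0$ or $c\neq0$, then $G(A,c)$ has exactly $6\,|A|^2\,|\Aut(A,c)|$ automorphisms.
\end{corollary}
{\it Proof.\/}
Count the choices of $\varepsilon,\kappa,v_0,v_1$ and $h$.
$\Box$

\section{Virtual knot colorings}\label{virtsec}

By a theorem of Lov\'asz \cite{Lov}, a finite structure is determined by the numbers of homomorphisms into it from all finite structures. We show that, for faithful connected quandles, one may use the quandles of virtual knots instead.

\begin{theorem}\label{virtthm}
Let $G$ be a finite faithful connected quandle, and let $X$ be any finite quandle. If $\Col_X(K)=\Col_G(K)$ for every virtual knot $K$, then $X\cong G$.
\end{theorem}

We first translate the hypothesis into a statement on equations. Let $w$ be a word in the letters $x_0^{\pm1},\dots,x_n^{\pm1}$. Given values $f=(f_0,\dots,f_n)$ of the letters in a quandle, we write $a\cdot w(f)$ for the result of applying to $a$ the maps $\R_{f_i}^{\pm1}$ prescribed by $w$, from left to right. By a {\it system} we mean a set of $n$ equations in $n+1$ unknowns of the form
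\begin{equation}\label{system}
x_i=x_0\cdot w_i(x_0,\dots,x_n),\qquad i=1,\dots,n .
\end{equation}
The next lemma is the quandle version of the known realization of Wirtinger presentations by virtual knots \cite{Kim}.

\begin{lemma}\label{syslem}
For every system there is a virtual knot whose colorings by any quandle $X$ correspond bijectively to the solutions of the system in $X$.
\end{lemma}
{\it Proof.\/}
Every Gauss diagram represents a virtual knot \cite{Kau}. Mark disjoint intervals $J_0,\dots,J_n$ in this order on an oriented circle. Put $J_{n+1}=J_0$, $x_{n+1}=x_0$ and $w_0=w_{n+1}=1$. Between $J_i$ and $J_{i+1}$ place one undercrossing for each letter of $w_i^{-1}w_{i+1}$, in order. For a letter $x_j^{\pm1}$, give the crossing the sign $\pm1$ and place its overcrossing in $J_j$. Each $J_j$ lies in a single arc. A coloring amounts to a choice of colors $x_j$ for these arcs with $x_{i+1}=x_i\cdot w_i^{-1}w_{i+1}$ for $0\le i\le n$. The first $n$ of these equations are equivalent to \eqref{system}, and the last follows from them.
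$\Box$

\bigskip

The use of idempotent polynomial maps in step $3^\circ$ below is borrowed from tame congruence theory \cite{HM}.

\bigskip

\noindent
{\it Proof of Theorem~\ref{virtthm}.\/}
The unknot gives $|X|=|G|$. Let $g=(g_0,\dots,g_n)$ list all elements of $G$. Since $G$ is connected, $g$ is a solution of some system \eqref{system}. Fix such a system, and let $S_G$ and $S_X$ be its sets of solutions in $G$ and in $X$. For a word $v$ in the $x_i$ and one more letter $y$, and a solution $f$ in either quandle, let $N_v(f)$ be the number of elements $y$ of that quandle with $y=f_0\cdot v(f,y)$.

\medskip

$1^\circ$ There is $f\in S_X$ such that $N_v(f)=N_v(g)$ for every word $v$.

\medskip\noindent
Given words $v_1,\dots,v_m$, adjoin to \eqref{system} the unknowns $y_j$ and the equations $y_j=x_0\cdot v_j(x_0,\dots,x_n,y_j)$. The result is again a system, so Lemma~\ref{syslem} gives
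$$\sum_{h\in S_G}\ \prod_{j=1}^mN_{v_j}(h)=\sum_{h\in S_X}\ \prod_{j=1}^mN_{v_j}(h).$$
Hence any polynomial in the functions $N_v$ has the same sum over $S_G$ as over $S_X$. If the claim fails, choose for each $f\in S_X$ a word $v_f$ with $N_{v_f}(f)\ne N_{v_f}(g)$. The function
$$h\mapsto\prod_{f\in S_X}\bigl(N_{v_f}(h)-N_{v_f}(f)\bigr)^2$$
is such a polynomial. It vanishes on $S_X$, is non-negative on $S_G$, and is positive at $g$. This is a contradiction.

\medskip

$2^\circ$ Fix $f$ as in $1^\circ$, and put $\xi_i=(g_i,f_i)\in G\times X$. Let $Z\subset G\times X$ be the set of all elements $\xi_0\cdot w(\xi)$. It contains every $\xi_i$ by \eqref{system}, so it projects onto $G$. If $z=\xi_0\cdot w(\xi)$, then $\R_z$ acts on $G\times X$ as the word $w^{-1}x_0w$. In particular $Z$ is closed under $*$.

Call a map $e:G\times X\to G\times X$ {\it admissible} if $e(y)=\xi_0\cdot v(\xi,y)$ for some word $v$. Such a map is a product $e_G\times e_X$, and by the choice of $f$,
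\begin{equation}\label{fixeq}
|{\rm Fix}(e_G)|=|{\rm Fix}(e_X)|,
\end{equation}
where ${\rm Fix}$ denotes the set of fixed points. For $z=\xi_0\cdot w(\xi)$, the map $\Lt_z$ is admissible, with word $wy$. If $e$ is admissible with word $v$, then so is $\Lt_z\circ e$, with word $wv^{-1}x_0v$. So is $e\circ\R_z^{\pm1}$: replace the letter $y$ in $v$ by its conjugate by $w^{-1}x_0^{\pm1}w$.

\medskip

$3^\circ$ The projection $Z\to X$ is injective.

\medskip\noindent
Let ${\cal P}$ be the set of pairs of distinct elements of $Z$ with the same $X$-coordinate, and suppose that it is not empty. Since $G$ is faithful and $Z$ projects onto $G$, for each $(z,z')\in{\cal P}$ there is $u\in Z$ with $(u*z,u*z')\in{\cal P}$. We repeat this step. As ${\cal P}$ is finite, we obtain $m\ge1$, elements $u_1,\dots,u_m\in Z$ and pairs $(z_j,z_j')\in{\cal P}$ with
$$(z_j,z_j')=(u_j*z_{j-1},\,u_j*z'_{j-1})\quad(1\le j\le m),\qquad (z_m,z_m')=(z_0,z_0').$$
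Let $e$ be a positive power of $\Lt_{u_m}\circ\dots\circ\Lt_{u_1}$ that is idempotent. It fixes $z_0$ and $z_0'$. Put
$$\rho=\rho_G\times\rho_X=\R_{z'_{m-1}}\circ\R_{z_{m-1}}^{-1}.$$
Then $\rho_X$ is the identity, and $\rho(z_0)=u_m*z'_{m-1}=z_0'$. Both $e$ and $e\circ\rho$ are admissible, so \eqref{fixeq} gives
$$|{\rm Fix}(e_G\circ\rho_G)|=|{\rm Fix}(e_X)|=|{\rm Fix}(e_G)|=|e_G(G)|.$$
All fixed points of $e_G\circ\rho_G$ lie in $e_G(G)$, so this map fixes every point of $e_G(G)$. But the $G$-coordinate of $z_0$ lies in $e_G(G)$, and it is sent to the $G$-coordinate of $z_0'$, which is different. This contradiction proves $3^\circ$.

\medskip

Now $|G|\le|Z|\le|X|=|G|$. Both projections of $Z$ are therefore bijective homomorphisms, and $X\cong G$.
$\Box$

\bigskip

Galkin quandles are faithful and connected, so Theorems~\ref{isomthm} and \ref{virtthm} give the following. It proves the conjecture on virtual knots in \cite[Section 6]{CEHSY}.

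\begin{corollary}\label{virtcor}
Finite Galkin quandles $G(A,c)$ and $G(A',c')$ have the same number of colorings for every virtual knot if and only if $(A,c)\cong(A',c')$.
\end{corollary}

\begin{remark}
{\rm
Faithfulness cannot be omitted from Theorem~\ref{virtthm}, as Gassmann's almost conjugate subgroups show. Let $\Gamma$ be the alternating group ${\rm Alt}(30)$, let $z$ be a $3$-cycle, and let $C=\langle z\rangle\times{\rm Alt}(27)$ be its centralizer. For $H\le C$, the cosets $Hx$ in $\Gamma$ form a quandle $X_H$ with $Hx*Hy=Hz^{-1}xy^{-1}zy$. As $\Gamma$ is simple, the maps $\R_a^{-1}\R_b$ generate $\Gamma$, acting faithfully by right multiplication. So $X_H$ is connected, and it determines the point stabilizer $H$ up to isomorphism.

The map $Hx\mapsto x^{-1}zx$ is a homomorphism onto the conjugation quandle of $3$-cycles. Fix a coloring of a virtual knot by $3$-cycles. Following a lifted color once around the knot, we see that the lifts to $X_H$ correspond to the fixed points in $H\backslash C$ of an element of $C$ that does not depend on $H$. Now let $H,H'\le{\rm Alt}(27)$ be the regular representations of the two groups of order $27$ and exponent $3$. All their non-identity elements are conjugate in $C$, so $H\backslash C$ and $H'\backslash C$ have the same permutation character. Thus $X_H\not\cong X_{H'}$, although they give the same invariant of virtual knots.
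}
\end{remark}

\section{Classical knot colorings by Galkin quandles}\label{knotsec}

In this section $A$ and $A'$ are finite, and we abbreviate $G=G(A,c)$ and $G'=G(A',c')$.

\begin{theorem}\label{countthm}
The following are equivalent.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item[{\rm (i)}] $(A,2c)\cong(A',2c')$.
\item[{\rm (ii)}] $\Col_G(L)=\Col_{G'}(L)$ for every link $L$.
\item[{\rm (iii)}] $\Col_G(K)=\Col_{G'}(K)$ for every knot $K$.
\end{itemize}
\end{theorem}

The proof uses four lemmas. The first two explain the factor $2$, and the other two supply enough knots to recover $(A,2c)$.

A coloring by $G$ projects to a $3$-coloring, of which we call it a {\it lift}. For $\x\in R_3^n$, we identify the set of tuples in $G^n$ that lie over $\x$ with $A^n$. By the definition of the operation, a braid $\beta\in B_n$ carries the tuples over $\x$ to those over $\x\beta$ by an affine map
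\begin{equation}\label{affine}
F({\bf a})=M{\bf a}+\tau c,
\end{equation}
where the integer matrix $M$ and the vector $\tau\in\Z^n$ depend only on $\beta$ and $\x$.

The quandle $G(\Z_2,1)$ is that of the $4$-cycles in $S_4$. The next lemma is thus closely related to Perko's theorem on lifting representations of knot groups from $S_3$ to $S_4$ \cite{Perko} (see also \cite{Hartley}), and we do not claim it as new. Its consequence for $3$-colorable knots is stated as a conjecture in \cite{COS}. We give a short direct proof.

\begin{lemma}\label{paritylem}
Every $3$-coloring of a link lifts to $G(\Z_2,1)$.
\end{lemma}
{\it Proof.\/}
In the quaternion group put $e_0={\bf j}$, $e_1={\bf i}$, $e_2={\bf k}$, so that
\begin{equation}\label{quat}
e_xe_y=(-1)^{t(x-y)}e_z\qquad\text{if }\{x,y,z\}=\Z_3 .
\end{equation}
For $\x\in R_3^n$ and an affine function $\ell=\lambda_0+\sum_i\lambda_ia_i:\Z_2^n\to\Z_2$, with all $\lambda_i\in\{0,1\}$, define
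$$\Phi(\x,\ell)=(-1)^{\lambda_0}e_{x_1}^{\lambda_1}\cdots e_{x_n}^{\lambda_n}.$$
We claim that $\Phi(\x,\ell\circ F)=\Phi(\x\beta,\ell)$, where $F$ is the map \eqref{affine} for $(A,c)=(\Z_2,1)$. It suffices to check this for a generator $\sigma_i$. Only the sign and two adjacent factors are affected, so we may take $n=2$, $\x=(x,y)$ and $\lambda_0=0$. If $x=y$, then $F$ exchanges the two coordinates and the claim is clear. Otherwise $\x\sigma_1=(y,z)$ and $F(a_1,a_2)=(a_2,\,a_1+a_2+s)$, where $s=t(x-y)=t(y-z)$. For $\ell=a_1$, $a_2$ and $a_1+a_2$ the claim reads
$$e_y=e_y,\qquad (-1)^se_xe_y=e_z,\qquad (-1)^se_x=e_ye_z,$$
respectively, and these hold by \eqref{quat}.

Now let $\x\beta=\x$, and suppose that $F$ has no fixed point. Then $\tau$ is not in the image of $M-I$ over $\Z_2$. Choose a linear function $\ell$ that vanishes on this image and has $\ell(\tau)=1$. Then $\ell\circ F=\ell+1$, and the claim gives $-\Phi(\x,\ell)=\Phi(\x,\ell)$, which is impossible.
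$\Box$

\begin{lemma}\label{liftlem}
Fix a $3$-coloring of a link.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item[{\rm (a)}] If $2c=0$, then it lifts to $G$.
\item[{\rm (b)}] If it lifts to $G$ and there is a morphism $(A,2c)\to(A',2c')$, then it lifts to $G'$. If in addition $A\cong A'$, then it has equally many lifts to $G$ and to $G'$.
\end{itemize}
\end{lemma}
{\it Proof.\/}
Write the link as a closed braid. By \eqref{affine}, the lifts to $G$ are the solutions of $(I-M){\bf a}=\tau c$. By Lemma~\ref{paritylem} there are $\zeta,\omega\in\Z^n$ with $\tau=(I-M)\zeta+2\omega$. The substitution ${\bf a}={\bf b}+\zeta c$ turns the equation into
$$(I-M)\,{\bf b}=\omega\,(2c).$$
Here $M$ and $\omega$ do not depend on $(A,c)$. If $2c=0$, then ${\bf b}=0$ is a solution. A morphism $(A,2c)\to(A',2c')$ carries solutions to solutions. When solutions exist, their number is the order of the kernel of $I-M$ on $A^n$.
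$\Box$

\bigskip

For integers $k$ and $l$, define a braid $\beta_{k,l}\in B_4$ and a subgroup $N\le B_4$ by
$$\beta_{k,l}=\sigma_1^k\sigma_3^l(\sigma_2\sigma_1\sigma_3\sigma_2)^2,\qquad
N=\langle\,\sigma_2^3,\ \sigma_1\sigma_2^3\sigma_1^{-1},\ \sigma_3\sigma_2^3\sigma_3^{-1}\,\rangle .$$
The closure of $\beta_{k,l}$ is a cable of the Hopf link. We use $N$ to turn it into a knot. This is Montesinos' move on $3$-colored diagrams \cite{Mont}.

\begin{lemma}\label{knotlem}
Let $\beta\in B_4$, and let $q\geq 1$ be prime to $3$. There is $\theta\in N$ such that the closure of $\beta\theta$ is a knot with only trivial $q$-colorings.
\end{lemma}
{\it Proof.\/}
Consider the homomorphism $B_4\to S_4\times{\rm Sym}(R_q^4)$. The image of $\sigma_2$ has order dividing $2q$, which is prime to $3$. So the image of $N$ contains the images of
$$\sigma_2,\qquad \sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2,\qquad \sigma_3\sigma_2\sigma_3^{-1}=\sigma_2^{-1}\sigma_3\sigma_2 .$$
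These braids generate $B_4$. Hence we can choose $\theta\in N$ such that $\beta\theta$ has the same image as $\sigma_1\sigma_2\sigma_3$, whose closure is the unknot.
$\Box$

\begin{lemma}\label{cablelem}
Let $\theta\in N$, and let $L$ be the closure of $\beta_{k,l}\theta$. Then $L$ has a non-trivial $3$-coloring, and
\begin{equation}\label{cableeq}
\Col_G(L)=3\,\Col_{T(A)}(L)+6|A|^2\cdot\bigl|\{u\in A:(kl-1)u=(l-1)c\}\bigr|+E,
\end{equation}
where $E$ is the total number of lifts of the $3$-colorings $\x$ of $L$ with $x_1\ne x_2$ and $x_3\ne x_4$. If $3$ does not divide $kl-1$, then $E=0$. For fixed $\theta$ and $G$, the number $E$ depends only on $k$ and $l$ modulo $3$.
\end{lemma}
{\it Proof.\/}
Put $W=\sigma_2\sigma_1\sigma_3\sigma_2$. In any quandle,
$$(P_1,P_2,Q_1,Q_2)\,W=\bigl(Q_1,\ Q_2,\ (P_1*Q_1)*Q_2,\ (P_2*Q_1)*Q_2\bigr).$$

We first find the $3$-colorings. The group $N$ acts trivially on $R_3^4$. Let $\xi=x_2-x_1$ and $\eta=x_4-x_3$. Then $\beta_{k,l}$ adds $k\xi+2\eta$ to $x_1$ and $x_2$, and adds $l\eta+2\xi$ to $x_3$ and $x_4$. So $\x$ is a coloring if and only if $\eta=k\xi$ and $\xi=l\eta$ in $\Z_3$. There are thus three kinds of $3$-colorings: the three constant ones, the six of the form $(x,x,y,y)$ with $x\neq y$, and those with $\xi\ne0\ne\eta$. The last kind occurs only if $kl\equiv1\pmod3$.

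Each constant coloring has $\Col_{T(A)}(L)$ lifts.

Next let $x-y=\delta=\pm1$, and consider the tuples
$$\bigl((x,a),\ (x,a+u),\ (y,b),\ (y,b+v)\bigr).$$
The braids $\sigma_1$ and $\sigma_3$ preserve the set of these tuples, and $\sigma_2^3$ fixes it pointwise by Lemma~\ref{idlem}. Hence $N$ fixes it pointwise. The braid $\sigma_1^k\sigma_3^l$ adds $ku$ to $a$ and $lv$ to $b$. By \eqref{twiceeq}, $W^2$ adds $-v+\delta c$ to $a$ and $-u-\delta c$ to $b$. Neither changes $u$ or $v$. So the tuple is fixed by $\beta_{k,l}\theta$ if and only if
$$ku-v+\delta c=0,\qquad lv-u-\delta c=0 .$$
Eliminating $v$ gives $(kl-1)u=-\delta(l-1)c$, while $a$ and $b$ are arbitrary. The sign does not affect the number of solutions, and we obtain the middle term of \eqref{cableeq}.

Finally, the set of tuples in $G^4$ with $x_1\ne x_2$ and $x_3\ne x_4$ is preserved by $\sigma_1$ and $\sigma_3$, and is fixed pointwise by their cubes (Lemma~\ref{idlem}). The restriction of $\beta_{k,l}\theta$ to this set therefore depends on $k$ and $l$ only modulo $3$.
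$\Box$

\bigskip

\noindent
{\bf Notation.}
Put $d=2c$ and $d'=2c'$. For a prime $p$ and integers $r\ge1$, $s\ge0$, let
$$\nu_p(r,s)=|\{u\in A:p^ru=p^sd\}|.$$
This number is $|A[p^r]|$ if $p^sd\in p^rA$, and is $0$ otherwise. Define $\nu'_p(r,s)$ in the same way from $(A',d')$. We say that $(k,l)$ is {\it adapted} to $(p,r,s)$ if
$$l=1-2p^s,\qquad kl-1\equiv p^r\pmod{p^{r+1}},$$
and $k$ is divisible by every prime other than $p$ that divides $6|A||A'|$. Since $1-2p^s$ is prime to $p$, adapted pairs exist by the Chinese remainder theorem. For such a pair, $kl-1$ is $p^r$ times an integer prime to $6|A||A'|$, and $(l-1)c=-p^sd$. So \eqref{cableeq} becomes
\begin{equation}\label{testeq}
\Col_G(L)=3\,\Col_{T(A)}(L)+6|A|^2\,\nu_p(r,s)+E,\qquad\text{with $E=0$ if $p\ne3$.}
\end{equation}
The same formula holds for $G'$, with a last term that we call $E'$.

\bigskip

\noindent
{\it Proof of Theorem~\ref{countthm}.\/}
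Lemma~\ref{liftlem}(b), applied in both directions, shows that (i) implies (ii). Clearly (ii) implies (iii). Assume (iii). By Lemma~\ref{pointlem}, it suffices to prove that $A\cong A'$ and that $\nu_p=\nu_p'$ for every prime $p$.

\medskip

$1^\circ$ For odd $n\geq 1$, let $K_n$ be the closure of $\sigma_1^n\in B_2$. A pair $((x,a),(x,a+u))$ is fixed by $\sigma_1^n$ if and only if $nu=0$. With Lemma~\ref{idlem} this gives
\begin{equation}\label{toruseq}
\Col_G(K_n)=3|A|\,|A[n]|+\begin{cases}6|A|^2&\text{if }3\mid n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Taking $n=1$ we get $|A|=|A'|$, and then $|A[n]|=|A'[n]|$ for all odd $n$. So the odd parts of $A$ and $A'$ are isomorphic. By Lemma~\ref{corelem}, $\Col_{T(A)}(K)=\Col_{T(A')}(K)$ for every knot $K$.

\medskip

$2^\circ$ Let $p\ne3$. Take $(k,l)$ adapted to $(p,r,s)$, and choose $\theta$ by Lemma~\ref{knotlem} so that $L$ is a knot. Then \eqref{testeq} and $1^\circ$ give $\nu_p(r,s)=\nu_p'(r,s)$. For $p=2$ and $s=r$ this says $|A[2^r]|=|A'[2^r]|$. Together with $1^\circ$, we obtain $A\cong A'$.

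\medskip

$3^\circ$ Let $p=3$, and put $\Delta(r,s)=\nu_3(r,s)-\nu_3'(r,s)$. Every adapted pair has $k$ even and $l$ odd. The permutation of $\beta_{k,l}$ is thus always the same, and a single $\theta\in N$ makes $L$ a knot for all $r$ and $s$. By \eqref{testeq} and $1^\circ$,
\begin{equation}\label{deltaeq}
6|A|^2\,\Delta(r,s)=E'-E .
\end{equation}
Modulo $3$ we have $k\equiv l\equiv1$ if $s\ge1$, and $k\equiv l\equiv-1$ if $s=0$. By the last statement of Lemma~\ref{cablelem}, $\Delta$ is constant in each of these two cases. For $s\ge1$ we obtain $\Delta(r,s)=\Delta(1,1)=|A[3]|-|A'[3]|=0$.

Suppose that the constant $\Delta(r,0)$ is not zero. By symmetry we may assume that it is positive. Then $d\in3^rA$ for every $r$. By this fact, $2^\circ$ and Lemma~\ref{pointlem}(a), there is a morphism $(A',d')\to(A,d)$. Since $A\cong A'$, Lemma~\ref{liftlem}(b) shows that every $3$-coloring has at least as many lifts to $G$ as to $G'$. Hence $E'\le E$, contrary to \eqref{deltaeq}. Therefore $\nu_3=\nu_3'$.
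$\Box$

\bigskip

The proof uses only closed braids on at most four strands. Since multiplication by $2$ is an automorphism of a group of odd order, we obtain the following.

\begin{corollary}
Two non-isomorphic Galkin quandles of odd order have different numbers of colorings for some knot of braid index at most $4$.
\end{corollary}

We now ask only which knots are colored non-trivially. Put $\hat c=2c$ if $3$ does not divide $|A|$, and $\hat c=0$ otherwise. Define $\hat c'\in A'$ in the same way.

\begin{theorem}\label{nontrivthm}
Every knot that is colored non-trivially by $G$ is colored non-trivially by $G'$ if and only if both of the following hold:
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item[{\rm (i)}] every prime $p\ge5$ that divides $|A|$ also divides $|A'|$;
\item[{\rm (ii)}] there is a morphism $(A,\hat c)\to(A',\hat c')$.
\end{itemize}
\end{theorem}
{\it Proof.\/}
A non-trivial coloring by $G$ either takes its values in one fiber or projects to a non-trivial $3$-coloring. By Lemma~\ref{corelem}, colorings of the first kind exist exactly when the knot is $p$-colorable for an odd prime $p$ dividing $|A|$.

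Assume (i) and (ii), and take a non-trivial coloring of a knot $K$ by $G$. If $K$ is $p$-colorable for a prime $p\ge5$ dividing $|A|$, then $G'$ colors it non-trivially by (i). Suppose that there is no such prime. Then $K$ is $3$-colorable, and we are done if $3$ divides $|A'|$. So assume that it does not, which means $\hat c'=2c'$. If $3$ divides $|A|$, then (ii) forces $2c'=0$, and a non-trivial $3$-coloring lifts to $G'$ by Lemma~\ref{liftlem}(a). If $3$ does not divide $|A|$, then the given coloring projects to a non-trivial $3$-coloring. This lifts to $G'$ by (ii) and Lemma~\ref{liftlem}(b).

Conversely, if (i) fails for $p$, then by \eqref{toruseq} the knot $K_p$ is colored non-trivially by $G$ and not by $G'$. Suppose that (ii) fails. By Lemma~\ref{pointlem}(a) there are $p,r,s$ with $p^s\hat c\in p^rA$ and $p^s\hat c'\notin p^rA'$. Then $\hat c'\ne0$, so $3$ does not divide $|A'|$. Also $p$ divides $|A'|$, so $p\neq3$. Take $(k,l)$ adapted to $(p,r,s)$, and let $K$ be the knot obtained from $\beta_{k,l}$ by Lemma~\ref{knotlem} with $q=|A'|$. Then $\Col_{T(A')}(K)=|A'|$ by Lemma~\ref{corelem}, and $\nu'_p(r,s)=0$. By \eqref{testeq}, all colorings of $K$ by $G'$ are trivial.

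On the other hand, $G$ colors $K$ non-trivially. If $3$ divides $|A|$, this is because $K$ is $3$-colorable. Otherwise $\nu_p(r,s)>0$, and \eqref{testeq} applies.
$\Box$

\begin{example}\label{counterex}
{\rm
Let $K$ be the closure of
$$\beta_{-3,-3}\,\sigma_2^{-3}=\sigma_1^{-3}\sigma_3^{-3}(\sigma_2\sigma_1\sigma_3\sigma_2)^2\sigma_2^{-3}.$$
The permutation of this braid is a $4$-cycle, so $K$ is a knot. In \eqref{cableeq} the equation is $8u=-4c$, and $E=0$. Hence
$$\Col_{G(\Z_4,1)}(K)=12+6\cdot16\cdot4=396,\qquad \Col_{G(\Z_8,1)}(K)=24 .$$
So $K$ is colored non-trivially by $G(\Z_4,1)$, and only trivially by $G(\Z_8,1)$.
}
\end{example}

\begin{remark}
{\rm
Section 6 of \cite{CEHSY} lists ten sets of Galkin quandles of order at most $35$ whose members have equal numbers of colorings for the prime knots with at most $12$ crossings. By Table 1 of that paper, the members of each set share the same $A$ and the same $2c$. Theorem~\ref{countthm} thus proves the conjecture that the equalities hold for all knots.

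The same section lists four classes whose members are conjectured to color the same knots non-trivially. Theorem~\ref{nontrivthm} confirms this for three of them. The remaining class consists of
$$C[12,7]=G(\Z_4,1),\qquad C[24,33]=G(\Z_2\times\Z_4,(0,1)),\qquad C[24,32]=G(\Z_8,1).$$
The first two do color the same knots. The third colors a strictly smaller set of knots, by Theorem~\ref{nontrivthm} and Example~\ref{counterex}, so the conjecture is false for this class.
}
\end{remark}

\begin{remark}
{\rm
Theorem~\ref{virtthm} compares a Galkin quandle with every finite quandle, whereas Theorem~\ref{countthm} compares Galkin quandles with each other. We have not decided whether a finite quandle that is not a Galkin quandle can give the same invariant of classical knots as one that is.
}
\end{remark}

\end{document}
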